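# Series for 1/π from bimodular forms without complex multiplication

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $u_n$ be one of Zagier's six sporadic sequences,
$$(n+1)^2u_{n+1}=(an^2+an+b)u_n-cn^2u_{n-1},\qquad u_0=1.$$

| case | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| $(a,b,c)$ | $(7,2,-8)$ | $(10,3,9)$ | $(11,3,-1)$ | $(12,4,32)$ | $(-9,-3,27)$ | $(-17,-6,72)$ |
| level $L$ | 6 | 6 | 5 | 8 | 9 | 6 |

Cases 1 and 3 are the Franel and Apéry numbers. Put
$$Q(t)=1-at+ct^2=(1-\alpha t)(1-\beta t),\qquad D=a^2-4c,$$
$$\langle P\rangle=\sum_{n\ge0}u_n\sum_{m\le n/2}\binom n{2m}\binom{2m}mP(n,m)\,x^ny^m .$$
If $T_n(v,w)$ is the coefficient of $X^n$ in $(X^2+vX+w)^n$, then
$$\langle An+B\rangle=\sum_{n\ge0}(An+B)u_nT_n(x,x^2y).$$

Let $\lambda_\pm=x(1\pm2\sqrt y)$. Call $(x,y)$ *admissible* if $xy(1-4y)\ne0$ and $|\lambda_\pm|\max(|\alpha|,|\beta|)<1$. The bimodular parametrization attaches to such a point a *period pair* $(\tau_1,\tau_2)\in\mathbb H^2$ (see §2). The point is *CM* if $\tau_1$ and $\tau_2$ lie in one imaginary quadratic field.

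### Previous results

Building on [CWZ, WZ], Wang and Yang [WY, Theorem 2] proved that at a CM point
$$\langle n+B_1\rangle=C_1/\pi,\qquad\langle m+B_2\rangle=C_2/\pi$$
with algebraic constants. Their Theorem 1 is a list of series $\langle An+B\rangle=C/\pi$ at rational CM points, most of which Sun [S] conjectured independently. The later work of van Hoeij, Tsai and Ye [HTY] on other two-variable families also uses CM points.

For hypergeometric $u_n$, Wan [W] combined modular equations with Legendre's relation to obtain non-CM families with weights *cubic* in $n$. For one parameter value the weight becomes linear:
$$\sum_{n\ge0}\binom{2n}n^2P_n(\tfrac12)\Big(\frac3{128}\Big)^n(14n+3)=\frac{8\sqrt2}\pi,$$
where $P_n$ is the Legendre polynomial. Wan noted that CM theory does not explain this identity. It is the only earlier non-CM series of this shape that I know, and I know of none for a sporadic sequence.

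### New results

**Theorem 1.** With $u_n$ taken from cases 1 to 5 respectively,
$$\sum_{n\ge0}\frac{715n+151}{(-31584)^n}\,u_nT_n(298,3^{10})=\frac{63\sqrt{47}}\pi,$$
$$\sum_{n\ge0}\frac{203320n+53249}{(-34139556)^n}\,u_nT_n(251230,7^{14})=\frac{1782\sqrt{9579}}\pi,$$
$$\sum_{n\ge0}\frac{209n+50}{(-3975)^n}\,u_nT_n(22,2^{12})=\frac{25\sqrt{159}}{2\pi},$$
$$\sum_{n\ge0}\frac{70n+19}{(-4352)^n}\,u_nT_n(94,3^{8})=\frac{32\sqrt{17}}{3\pi},$$
$$\sum_{n\ge0}\frac{7n+2}{(-270)^n}\,u_nT_n(38,-125)=\frac{45\sqrt3}{2\pi}.$$
None of the five points $(x,y)$ is CM.

These series have exactly the form of those in [WY, Theorem 1]. They come from a general theorem in which isogeny replaces complex multiplication.

Let $t(\tau)$ be the Hauptmodul attached to $u_n$, and put $J=Q(t)/t$. Call an admissible point *critical* if some $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$ satisfies
$$\gamma\tau_1=\tau_2,\qquad \frac d{d\tau}\big(J(\tau)J(\gamma\tau)\big)\Big|_{\tau=\tau_1}=0 .$$

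**Theorem 2.** Let $(x,y)$ be admissible and algebraic. Suppose $\tau_2=\gamma\tau_1$, where $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$ has bottom row $(k,l)$.

1. There are algebraic $A,A',B,C$ with $(A,A')\ne(0,0)$ and $\langle An+A'm+B\rangle=C/\pi$. Here $C\ne0$ if and only if $k\neq0$.
2. In this identity $A'=0$ if and only if the point is critical for $\gamma$. The constants are then given by (5) below.
3. At a CM point, part 1 yields both identities of Wang and Yang.

**Theorem 3.** The following hold in each of the six cases.

1. Only finitely many critical points are CM.
2. Consider the real algebraic non-CM points at which $\langle n+B\rangle=C/\pi$ with $B,C$ real algebraic and $C\neq0$. They are dense in the set of real admissible points with $y>1/4$.

So every sporadic sequence has infinitely many non-CM series with weight linear in $n$. Section 5 also gives infinite rational families with weight $An+A'm+B$, and a counterexample to Sun's "Duality Principle". All these results are unconditional.

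Section 6 shows that, *assuming* Grothendieck's period conjecture, Theorem 2 accounts for all identities of this kind. I have not found a rational example for case 6, and I do not claim that Theorem 1 lists all rational examples.

## 2. The period pair

Write $q=e^{2\pi i\tau}$. A prime on a function of $\tau$ means $q\,d/dq$. We use the following facts from [WY, §§2, 4].

- There are a Hauptmodul $t=q+\cdots$ and a weight one form $f=\sum u_nt^n$, both with rational $q$-expansions. The map $t:\mathbb H\to\mathbb P^1\setminus\{0,1/\alpha,1/\beta,\infty\}$ is a covering, and $t'=tQ(t)f^2$.
- The involutions $t\mapsto1/(ct)$ and $t\mapsto(1-\alpha t)/(\alpha(1-\beta t))$ are induced by rational matrices. Together with the group of $t$, these generate a group $G$. Its elements are represented by integer matrices with lower left entry divisible by $L$ and determinant dividing $L$.
- (Wan–Zudilin [WZ].) Put $t_i=t(\tau_i)$ and
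$$r=\frac{t_1Q(t_2)}{(1-ct_1t_2)^2},\quad s=\frac{t_2Q(t_1)}{(1-ct_1t_2)^2},\quad x=r+s,\quad x^2y=rs.\tag{1}$$
For $\tau_1,\tau_2$ near $i\infty$, the function $F=\langle1\rangle$ equals $(1-ct_1t_2)f(\tau_1)f(\tau_2)$.

The first involution fixes $J$, and the second sends $J$ to $D/J$. Define
$$Z=-\frac{J'}J=(1-ct^2)f^2=1+2bq+\cdots,\qquad K=J+\frac DJ+2a=\frac{(1-ct^2)^2}{tQ(t)}.$$
Then $G$ has one cusp and $K$ is its Hauptmodul. Away from the zeros of $K$, which are those of $Z$, the map $J:\mathbb H\to\mathbb C^*$ is a covering. A subscript $i$ denotes evaluation at $\tau_i$.

Since $T_n(x,x^2y)$ is the mean value of $(x+2x\sqrt y\cos\vartheta)^n$,
$$|T_n(x,x^2y)|\le\max|\lambda_\pm|^n.\tag{2}$$
The series $\sum u_nt^n$ converges for $|t|\max(|\alpha|,|\beta|)<1$. Hence $F$ is holomorphic at admissible points, with $\langle n\rangle=\theta_xF$ and $\langle m\rangle=\theta_yF$, where $\theta_x=x\,\partial/\partial x$ and $\theta_y=y\,\partial/\partial y$.

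Put
$$\delta=\lambda_+\lambda_-=(r-s)^2,\qquad R=1-ax+c\delta,$$
$$S=\sqrt{R^2-4Drs}=\sqrt{Q(\lambda_+)Q(\lambda_-)},\qquad M=\frac{R+S}2 .$$
At admissible points $S$, $M$ and $1-c\delta$ are nonzero. The square roots $S$ and $\sqrt{1-c\delta}$ are continued from the value $1$ at $x=0$.

**Lemma 1.** Let $(x,y)$ be admissible. The solution $(\tau_1,\tau_2)$ of (1) near $(i\infty,i\infty)$ continues along the path $(\epsilon x,y)$, $0<\epsilon\le1$. Its endpoint, the *period pair*, satisfies
$$J_1=M/r,\quad J_2=M/s,\quad (1-c\delta)F^2=Z_1Z_2\ne0,\quad K_1\ne K_2 .$$
The functions $\ell_i=-\log J_i$ are local coordinates. With $\partial_i=\partial/\partial\ell_i$,
$$\theta_x=\frac{1-c\delta}S(\partial_1+\partial_2).\tag{3}$$

*Proof.* For small $t_i$, substitution in (1) gives
$$M=\frac{Q(t_1)Q(t_2)}{(1-ct_1t_2)^2},\qquad 1-c\delta=\frac{(1-ct_1^2)(1-ct_2^2)}{(1-ct_1t_2)^2}.$$
These give the formulas for $J_i$ and $F^2$, and also $K_1K_2=(1-c\delta)^2/(rs)$. The last identity persists along the path. So $M/r$ and $M/s$ avoid the branch values of $J$, they lift to $\mathbb H$, and all the identities continue.

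Next, $K_1-K_2=(J_1-J_2)S/M\neq0$. Finally, differentiating $M^2-RM+Drs=0$ gives
$$\theta_x\ell_i=1-\theta_x\log M=(1-c\delta)/S.$$
This nonzero number is also the Jacobian of $(\ell_1,\ell_2)$ with respect to $(\log r,\log s)$. ∎

The other root of the quadratic for $M$ gives $(D/J_2,D/J_1)$. So all solutions of (1) agree up to order and $G\times G$, and being CM does not depend on the solution chosen.

## 3. Proof of Theorem 2

We differentiate a transformation law, as in [CCL]. The idea of working along a modular curve away from its CM points is Wan's [W].

On the curve $\tau_2=\gamma\tau_1$ put
$$\mu=\mu_\gamma=\frac{d\ell_2}{d\ell_1}=\frac{\det\gamma}{(k\tau_1+l)^2}\frac{Z_2}{Z_1},\qquad \nu=\frac{d\mu}{d\ell_1}.$$
Both $J(\tau)$ and $J(\gamma\tau)$ are algebraic over $\mathbb Q(j)$. Locally, $J_2$ is therefore a holomorphic algebraic function of $J_1$ defined over $\overline{\mathbb Q}$. Since $J_1$ is algebraic at our point, so are $\mu$ and $\nu$.

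Let $P_i=Z'(\tau_i)/Z_i^2$. Logarithmic differentiation of $\mu$ gives
$$\frac\nu\mu=\frac{ik}{\pi(k\tau_1+l)Z_1}+\mu P_2-P_1 .$$
Put $\Phi=\sqrt{1-c\delta}\,F$. Then $\Phi^2=Z_1Z_2$, so $2\partial_i\Phi=P_i\Phi$. Hence
$$2(\partial_1-\mu\partial_2)\Phi+\frac\nu\mu\Phi=\frac{C_\gamma}\pi,\qquad C_\gamma=\frac{ik\Phi}{(k\tau_1+l)Z_1},\qquad C_\gamma^2=-\frac{\mu k^2}{\det\gamma}.\tag{4}$$
The vector $\partial_1-\mu\partial_2$ is a nonzero algebraic combination of $\theta_x$ and $\theta_y$. This proves part 1.

By (3), this vector is proportional to $\theta_x$ exactly when $\mu=-1$, which is the definition of critical. In that case (4) reads
$$\langle n+B\rangle=\frac{C_\gamma\sqrt{1-c\delta}}{2\pi S},\qquad B=-\frac{c\delta}{1-c\delta}-\frac{(1-c\delta)\nu}{2S},\qquad C_\gamma^2=\frac{k^2}{\det\gamma}.\tag{5}$$

At a CM point, some $\gamma_0\in\mathrm{GL}_2^+(\mathbb Q)$ of trace zero fixes $\tau_1$, with derivative $-1$. Replacing $\gamma$ by $\gamma\gamma_0$ changes $\mu$ to $-\mu$. The two vectors $\partial_1\mp\mu\partial_2$ span both $\theta_x$ and $\theta_y$, which proves part 3. ∎

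## 4. Proof of Theorem 3

Call $(\tau_1,\tau_2)$ *balanced* if $K_1,K_2$ are distinct and nonzero, and some $\gamma\in\mathrm{GL}_2^+(\mathbb Q)$ satisfies $\gamma\tau_1=\tau_2$ and $\mu_\gamma(\tau_1)^2=1$.

This condition is symmetric. It depends only on $(K_1,K_2)$, because $\mu_g=\pm1$ for $g\in G$. Critical points have balanced period pairs, and every balanced pair satisfies
$$|Z_1|\operatorname{Im}\tau_1=|Z_2|\operatorname{Im}\tau_2,\qquad Z_2/Z_1\in\mathbb Q(\tau_1).\tag{6}$$

**Lemma 2.** The set of balanced values $(K_1,K_2)$ is stable under every $\sigma\in\operatorname{Aut}(\mathbb C)$.

*Proof.* Write $G\gamma G$ as a finite disjoint union of cosets $G\gamma_i$. As $G$ has one cusp, we may take $\gamma_i\tau=e_i\tau+d_i$ with $e_i,d_i\in\mathbb Q$. Consider
$$\prod_i\Big(X_0+K(\gamma_i\tau)X_1+K(\tau)\mu_{\gamma_i}(\tau)^2X_2\Big).$$
Its coefficients are $G$-invariant and meromorphic at the cusp. They are holomorphic on $\mathbb H$, because $K/Z^2=1/(tQ(t)f^4)$ is. So the product equals $\mathcal P(K(\tau);X_0,X_1,X_2)$ for a polynomial $\mathcal P$.

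Apply $\sigma$ to the $q$-expansions. Since $K$ and $Z$ have rational coefficients, $\mathcal P^\sigma(K(\tau);X)$ is the same product with each $d_i$ replaced by a rational $d_i^*$ satisfying $e^{2\pi id_i^*}=\sigma(e^{2\pi id_i})$.

If the pair is balanced through $\gamma$, then $X_0+K_2X_1+K_1X_2$ divides $\mathcal P(K_1;X)$. Hence $X_0+\sigma(K_2)X_1+\sigma(K_1)X_2$ is one of the factors of the new product at any $\tau$ with $K(\tau)=\sigma(K_1)$. This says that the conjugate pair is balanced. ∎

### Part 1

Take a balanced CM pair. Let $\Delta$ be the larger absolute value of the discriminants of $\tau_1$ and $\tau_2$, say that of $\tau_1$. It suffices to bound $\Delta$, so suppose $\Delta$ is large. Implied constants depend only on the sequence.

By CM theory, $j(\tau_1)$ is conjugate to $j(\tau_0)$ with $\operatorname{Im}\tau_0=\sqrt\Delta/2$, and conjugation preserves discriminants. Since $j\in\mathbb Q(t)$, Lemma 2 lets us assume $\tau_1\in\mathrm{SL}_2(\mathbb Z)\tau_0$.

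The set $G\cdot\mathrm{SL}_2(\mathbb Z)$ is a finite union of cosets $Gg$ with $g$ upper triangular. After moving each $\tau_i$ by $G$, we may therefore assume that both discriminants are $O(\Delta)$, and that $v_i=\operatorname{Im}\tau_i$ satisfy $v_1\gg\sqrt\Delta$ and $v_2\gg1$. Then $Z_2$ is bounded, so (6) gives $v_2\gg\sqrt\Delta$.

It follows that the primitive quadratic equations of $\tau_1$ and $\tau_2$ have bounded leading coefficients. So $\operatorname{Re}\tau_i$ and $v_i^2$ are rationals with bounded denominators. By (6) again, $v_1^2-v_2^2=O(\Delta e^{-\varepsilon\sqrt\Delta})$ for a fixed $\varepsilon>0$. Thus $v_1=v_2$.

Therefore $\tau_2=\tau_1+d$, where $d$ is rational with bounded denominator. Also $d\notin\mathbb Z$, because $K_1\ne K_2$. The function
$$Z(\tau+d)/Z(\tau)=1+2b(e^{2\pi id}-1)q+\cdots$$
is nonconstant, is algebraic over $\mathbb Q(j)$, and belongs to a fixed finite list. By (6), its value at $\tau_1$ has degree at most 2. So $j(\tau_1)$ has bounded degree.

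By Heilbronn's theorem, only finitely many imaginary quadratic orders have a given class number. Hence $v_1$ is bounded, and so is $\Delta$. ∎

### Part 2

At a real admissible point with $y>1/4$ we have $s=\bar r$, and we may take $\tau_2=-\bar\tau_1$. By Lemma 1, nearby pairs $(\tau,-\bar\tau)$ are period pairs of nearby real points.

Consider the hyperbolic geodesic curvature of the level curves of $|J|$. It is real analytic on the connected set $\{Z\ne0\}$. Its absolute value tends to 1 at $i\infty$, where the level curves approach horocycles. So it is nonzero on a dense open set.

At a point of that set, $|J|^2$ restricted to the tangent geodesic has a nondegenerate stationary point. This persists on nearby geodesics, including some of the form $|\tau+l|^2=N$ with $l,N\in\mathbb Q$.

On such a geodesic, $\gamma\tau=l-N/(\tau+l)$ equals $-\bar\tau$. Thus $J(\tau)J(\gamma\tau)=|J(\tau)|^2$ there, and the stationary point is a simple zero of $\mu_\gamma+1$. As $\mu_\gamma+1$ is a nonzero algebraic function of $J$ over $\overline{\mathbb Q}$, the value of $J$ at this zero is algebraic.

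We obtain a dense set of real algebraic critical points with $k\ne0$. At each of them, (5) gives a series with $C$ real and nonzero, and $B$ is real because $F\ne0$. By part 1, only finitely many of these points are CM. ∎

## 5. Proof of Theorem 1

### 5.1 Finding critical points

Fix $\gamma_0\in\mathrm{GL}_2^+(\mathbb Q)$ and write
$$U^2=J(\tau)J(\gamma_0\tau),\qquad UV=J(\tau)+J(\gamma_0\tau),\qquad E=U+D/U .$$
Suppose that $H$ satisfies
$$H+c(V^2-4)/H=E+aV,\tag{7}$$
that $(x,y)=(V/H,V^{-2})$ is real and admissible, and that $(U-D/U)/H>0$.

Then $R=E/H$, $S=(U-D/U)/H$ and $M=U/H$. So $\{J_1,J_2\}=\{J(\tau),J(\gamma_0\tau)\}$. Up to order, the period pair is therefore $(g_1\tau,g_2\gamma_0\tau)$ with $g_i\in G$ fixing $J$. We take $\gamma=g_2\gamma_0g_1^{-1}$.

Suppose also that $E$ and $V$ are functions of a parameter $z$, with $E_z=0\neq V_z$ at our point. We have $\ell_1+\ell_2=-2\log U$ and $V=\pm2\cosh\frac{\ell_1-\ell_2}2$. So the point is critical, and
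$$\nu=\frac{(\ell_1+\ell_2)_{zz}}{(\ell_1)_z^2}=-\frac{2E_{zz}(V^2-4)}{SH\,V_z^2}.\tag{8}$$

### 5.2 Modular equations

Write $\eta_d=\eta(d\tau)$ and $\phi_N=\phi(N\tau)$. The Hauptmoduln used below are tabulated in [CN].

**Cases 1–3.** Take $\gamma_0\tau=N\tau$. Comparing divisors gives the stated forms of $J$.

| case | $\phi$ | $J$ | $N$ | $g$ | $g_0$ | $U$ |
|---|---|---|---|---|---|---|
| 1 | $\eta_1\eta_2/(\eta_3\eta_6)$ | $\phi^4$ | 11 | $\phi\phi_{11}$ | 9 | $g^2$ |
| 2 | $\eta_1\eta_3/(\eta_2\eta_6)$ | $\phi^6$ | 13 | $\phi_{13}/\phi$ | 1 | $Jg^3$ |
| 3 | $\eta_1/\eta_5$ | $\phi^6$ | 11 | $\phi\phi_{11}$ | 5 | $g^3$ |

By Newman's criterion, $g$ is a modular unit on $\Gamma_0(LN)$. The Atkin–Lehner involutions are defined over $\mathbb Q$. Their action on $J$ shows that each sends $g$ to $\pm g$ or $\pm g_0/g$. The sign is $+$ on the following generators.

- The involution $w_{LN}$, and $w_{3N}$ when $L=6$, preserve the lines $\operatorname{Re}\tau=0$ and $\operatorname{Re}\tau=\frac12$ respectively. On these lines $g$ is real and nonzero.
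- The involutions $\left(\begin{smallmatrix}11&-2\\66&-11\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}26&-9\\78&-26\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}22&-9\\55&-22\end{smallmatrix}\right)$, in cases 1, 2, 3, send $g$ to $\pm g$ and have a fixed point in $\mathbb H$.

So $W=g+g_0/g$, $E$ and $V$ are polynomials in the Hauptmodul $z$ of the one-cusp group $\Gamma_0(LN)+$. For $LN=66,78,55$ respectively,
$$z=q^{-1}+2q+q^3+2q^4+\cdots,$$
$$z=q^{-1}+q+q^2+q^3+2q^5+q^6+\cdots,$$
$$z=q^{-1}+2q+q^2+q^3+2q^4+\cdots.$$
Comparing principal parts and constant terms gives the polynomials in Table A.

**Case 4.** Let $\phi=\eta_2\eta_4/(\eta_1\eta_8)$, so that $\phi^8=-J(\tau+\frac12)$. We use the pair of values $J(\tau+\frac12)$ and $16/J(7(\tau+\frac12))$.

The function $p=\phi\phi_7$ is a Hauptmodul of $\Gamma_0(56)+$, with cusps at $p=0,\infty$. We have $U=4(\phi/\phi_7)^4$ and $V=-p^4/4-4/p^4$. The invariant function $\phi^8+\phi_7^8=p^4E/4$ vanishes at the cusp $p=0$, so it is a polynomial in $p$. Its principal part gives the entry in Table A, with $z=p+2/p$.

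**Case 5.** Here $J=\eta_3^{12}/(\eta_1\eta_9)^6$, and we take $\gamma_0\tau=\tau+\frac12$. Let
$$\xi=\frac{\eta_2^3\eta_3^2\eta_{18}^3}{\eta_1^3\eta_6^2\eta_9^3}=q+3q^2+6q^3+\cdots,$$
a Hauptmodul of $\Gamma_0(18)+9$, and put $\psi=1+4\xi(2\tau)$. Divisors and leading coefficients give
$$J(2\tau)=\frac{\psi^2(\psi+3)}{\psi-1},\qquad J(4\tau)=\frac{\psi(\psi+3)^2}{(\psi-1)^2}.$$
We also have
$$J(\tau)J(\tau+\tfrac12)J(4\tau)=-J(2\tau)^3,\qquad J(\tau)+J(\tau+\tfrac12)+J(4\tau)=J(2\tau)^2-12J(2\tau).$$
The first identity follows from the product for $\eta$. The second holds because the Hecke transform of $J$ at 2 is a polynomial in $J$. With $z=\psi-3/\psi$ and $\iota=\sqrt{-z-2}$, we obtain $U=\psi^2(\psi+3)/\iota$ and the last row of Table A.

**Table A.** In each row, (7) is an identity in $z$.

| | $W$ | $E$ | $V$ | $H$ |
|---|---|---|---|---|
| 1 | $z^3-z^2-8z+6$ | $W^2-18$ | $2+z(z^2+z-2)^2$ | $-8(z-1)(z^3-4z+4)$ |
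| 2 | $z^2+z-1$ | $16+(z-3)(z^3-2z-4)^2$ | $W^3-3W$ | $(W^2-4)(z+1)(z+2)^2$ |
| 3 | $z^2-z-5$ | $W^3-15W$ | $(z+1)(z^2+z-2)^2-2$ | $(z+1)(z+2)^2(z^3+3z^2-z-7)$ |
| 4 | | $4(z^3-7z^2+8z+14)$ | $2-\frac14(z^2-4)^2$ | $(z+2)^2(8-z^2)$ |
| 5 | | $(z^3+3z^2+9z+18)/\iota$ | $(z+5)\iota$ | $-27\iota$ |

At the values $z_0$ in Table B we have $E_z=0\ne V_z$, and the point $(x,y)$ is admissible. The last two columns follow from (8) and (5).

**Table B.**

| | $z_0$ | $\lambda_\pm$ | $1-c\delta$ | $S$ | $\nu$ | $B$ |
|---|---|---|---|---|---|---|
| 1 | $-\frac43$ | $-\frac7{282},\frac1{168}$ | $\frac{845}{846}$ | $\frac{845\sqrt{55}}{5922}$ | $-\frac{564}{169\sqrt{55}}$ | $\frac{151}{715}$ |
| 2 | $\frac47$ | $-\frac{63}{1133},\frac{308}{7533}$ | $\frac{9775}{9579}$ | $\frac{39100\sqrt{5083}}{2844963}$ | $-\frac{22351}{675\sqrt{5083}}$ | $\frac{53249}{203320}$ |
| 3 | $\frac12$ | $-\frac2{53},\frac2{75}$ | $\frac{3971}{3975}$ | $\frac{3971}{3975}$ | $-\frac{1908}{3971}$ | $\frac{50}{209}$ |
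| 4 | $\frac23$ | $-\frac1{17},\frac1{64}$ | $\frac{35}{34}$ | $\frac{105\sqrt{10}}{272}$ | $-\frac{51}{28\sqrt{10}}$ | $\frac{19}{70}$ |
| 5 | $-\frac65$ | $\frac{-19\pm5\sqrt{-5}}{135}$ | $\frac7{25}$ | $\frac{7\sqrt{21}}{225}$ | $-\frac{40}{3\sqrt{21}}$ | $\frac27$ |

The positivity condition of §5.1 can be met. In cases 1–4, applying a suitable element of $G$ to both points exchanges $U$ and $D/U$. In case 5, take $\psi=(2\sqrt{21}-3)/5$.

Since $T_n(x,x^2y)=T_n(V,1)/H^n$, formula (5) gives the five identities once we show that, respectively,
$$C_\gamma=\sqrt{18/11},\quad\sqrt{36/13},\quad\sqrt{25/11},\quad\sqrt{16/7},\quad3.\tag{9}$$

### 5.3 Determining $C_\gamma$

**Cases 1–4.** Here $\gamma\in G\left(\begin{smallmatrix}N&0\\0&1\end{smallmatrix}\right)G$, with $N=7$ in case 4. By the description of $G$, the number $NC_\gamma^2=Nk^2/\det\gamma$ is a perfect square times a divisor of $L$. Every permitted value of $C_\gamma$ other than that in (9) therefore differs from it by more than 5%. So it suffices to estimate each sum within 5%.

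In these four cases $u_n$ equals, respectively,
$$\sum_i\binom ni^3,\quad\sum_i\binom ni^2\binom{2i}i,\quad\sum_i\binom ni^2\binom{n+i}i,\quad\sum_i\binom ni\binom{2i}i\binom{2n-2i}{n-i}.$$
These are at most $8^n,9^n,12^n,8^n$. By (2),
$$|u_nT_n(x,x^2y)|\le\rho^n,\qquad\rho=\tfrac{28}{141},\ \tfrac{567}{1133},\ \tfrac{24}{53},\ \tfrac8{17}.$$
Summing this bound shows that the terms with $n\ge11$ in Theorem 1 contribute less than 4.5% of the claimed value.

The terms with $n\le10$ sum to approximately $137.48$, $55519$, $50.172$ and $14.000$. The claimed values are approximately $137.48$, $55516$, $50.172$ and $13.999$. These agree within 0.1%, which proves (9) in cases 1–4.

**Case 5.** Here $r>0>s$. Along the path of Lemma 1, reflection symmetry keeps $\tau_1$ on $\operatorname{Re}\tau=0$ and $\tau_2$ on $\operatorname{Re}\tau=\frac12$. They stay above $i/3$ and $\frac12+\frac i6$, the only zeros of $Z$ on these lines. The function $J$ is injective on each of the two half-lines.

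Our choice of $\psi$ means $\xi(2\tau)=0.058\ldots$. As $\xi(2i/3)<0.02$ and $\xi(i/3)>0.12$, this value occurs at some $\tau=iv$ with $\frac16<v<\frac13$. Since $J(iv)=J(i/(9v))$, the period pair is $(i/(9v),\frac12+iv)$.

Thus $\gamma\tau=\frac12-\frac1{9\tau}$ and $C_\gamma^2=9$. Both $\Phi$ and $Z_1$ are real and nonzero along the path, hence positive. So (4) gives $C_\gamma=3$.

### 5.4 The points are not CM

At an imaginary quadratic $\tau$, the quotient $\eta(\tau)/\eta(d\tau)$ is an algebraic integer dividing $\sqrt d$ [La, Ch. 12]. At a CM point, $E$ would therefore be integral at all primes not dividing $L$. In case 1 it would be integral at every prime, because $J_1$ and $J_2$ would divide 81.

But in cases 1–4,
$$E=\frac{101122}{3^6},\quad-\frac{35953312}{7^7},\quad-\frac{4221}{2^6},\quad\frac{1784}{3^3},$$
and in case 5, $E^2=-374544/5^5$. This completes the proof of Theorem 1. ∎

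### 5.5 Two consequences

**Corollary 1.** In each of cases 1–5 there are infinitely many rational $(x,y)$ with an identity $\langle An+A'm+B\rangle=C/\pi$, where the constants are algebraic and $C\ne0$.

*Proof.* Take $(x,y)=(V/H,V^{-2})$ with $z$ rational and close to $z_0$. The period pair is related by the same $\gamma$, so Theorem 2 applies. ∎

Sun's Duality Principle [S, Conjecture 1.4] concerns integer sequences satisfying
$$a_n\equiv\Big(\frac dp\Big)D_*^{\,n}a_{p-1-n}\pmod p$$
for all primes $p\nmid6dD_*$ and $0\le n<p$. It asserts in particular that if $\sum(An+B)a_n/m^n$ is a rational multiple of $\sqrt{d_1}/\pi$, with integers $A,d_1>0$, $B$ and $m\ne0$, then $m$ divides $D_*$.

**Corollary 2.** This assertion is false.

*Proof.* The Franel numbers satisfy $u_n\equiv(-8)^nu_{p-1-n}\pmod p$ [JV]. The numbers $T_n(v,w)$ satisfy the displayed congruence with $d=D_*=v^2-4w$ [S, remark after Conjecture 1.4]. So $a_n=u_nT_n(298,3^{10})$ satisfies it with $D_*=2^9\cdot7^2\cdot47$. In the first series of Theorem 1, $m=-31584$ is divisible by 3. ∎

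## 6. A conditional converse

We use the following case of Grothendieck's period conjecture. Take one elliptic curve over $\overline{\mathbb Q}$, or two non-isogenous ones. Their periods and quasi-periods generate a field of transcendence degree $1+\sum d_i$, where $d_i=1$ for a CM curve and $d_i=3$ otherwise.

**Theorem 4.** Assume this conjecture. Suppose that $\langle An+A'm+B\rangle=C/\pi$ at an admissible algebraic point, with algebraic constants not all zero. Then $\tau_2\in\mathrm{GL}_2^+(\mathbb Q)\tau_1$. If the point is not CM, the identity is a multiple of (4). In particular, if $A'=0$, the point is CM or critical.

*Proof.* Put $\omega_i=\pi\sqrt{Z_i}$. The lattice $\omega_i(\mathbb Z+\mathbb Z\tau_i)$ has algebraic invariants. Let $\zeta_i=\pi^2E_2(\tau_i)/(3\omega_i)$ be the quasi-period of $\omega_i$, where $E_2$ is the Eisenstein series.

Since $Z'-E_2Z/6$ is modular of weight 4, the number $P_i-\zeta_i/(2\omega_i)$ is algebraic. Also $\Phi=\pm\omega_1\omega_2/\pi^2$. So the identities in question correspond linearly and bijectively to relations
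$$a_1\zeta_1\omega_2+a_2\omega_1\zeta_2+a_3\omega_1\omega_2=a_4\pi,\qquad a_i\in\overline{\mathbb Q}.\tag{10}$$

By Legendre's relation, the periods and quasi-periods of the $i$th curve are generated over $\overline{\mathbb Q}(\pi)$ by $\omega_i,\tau_i\omega_i,\zeta_i$. With CM, $\omega_i$ alone suffices, because then $\zeta_i\in\overline{\mathbb Q}\,\omega_i+\overline{\mathbb Q}^{\times}\pi/\omega_i$ [M, Ch. III].

If the curves are not isogenous, the conjecture makes $\pi$ and these generators algebraically independent. Then (10) is trivial.

Suppose the curves are isogenous without CM. Two independent relations (10) would give a nontrivial one with $a_2=0$. But $\omega_2$ is a nonzero algebraic combination of $\omega_1$ and $\tau_1\omega_1$. This contradicts the algebraic independence of $\pi,\omega_1,\tau_1\omega_1,\zeta_1$. So (4) spans all the relations. ∎

## References

- [CCL] H. H. Chan, S. H. Chan, Z. Liu, *Domb's numbers and Ramanujan–Sato type series for 1/π*, Adv. Math. 186 (2004).
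- [CWZ] H. H. Chan, J. Wan, W. Zudilin, *Legendre polynomials and Ramanujan-type series for 1/π*, Israel J. Math. 194 (2013).
- [CN] J. H. Conway, S. P. Norton, *Monstrous moonshine*, Bull. London Math. Soc. 11 (1979).
- [HTY] M. van Hoeij, W.-L. Tsai, D. Ye, *The modularity of Z.-W. Sun's conjectural formulas for 1/π*, arXiv:2410.19289.
- [JV] F. Jarvis, H. Verrill, *Supercongruences for the Catalan–Larcombe–French numbers*, Ramanujan J. 22 (2010).
- [La] S. Lang, *Elliptic Functions*, 2nd ed., Springer, 1987.
- [M] D. Masser, *Elliptic Functions and Transcendence*, Lecture Notes in Math. 437, Springer, 1975.
- [S] Z.-W. Sun, *New series for powers of π and related congruences*, Electron. Res. Arch. 28 (2020); arXiv:1911.05456.
- [W] J. G. Wan, *Series for 1/π using Legendre's relation*, Integral Transforms Spec. Funct. 25 (2014); arXiv:1302.5984.
- [WY] L. Wang, Y. Yang, *Ramanujan-type 1/π-series from bimodular forms*, arXiv:2003.02572.
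- [WZ] J. Wan, W. Zudilin, *Generating functions of Legendre polynomials: a tribute to Fred Brafman*, J. Approx. Theory 164 (2012).
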